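\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defin}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathds 1}
\newcommand{\oH}{\mathrm H}
\newcommand{\oD}{\mathrm D}
\newcommand{\oX}{\mathrm X}
\newcommand{\oF}{\mathrm F}
\newcommand{\oG}{\mathrm G}
\newcommand{\oW}{\mathrm W}
\newcommand{\oT}{\mathrm T}
\newcommand{\oP}{\mathrm P}
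\newcommand{\oR}{\mathrm R}
\newcommand{\sd}{\mathsf d}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Entanglement entropy in a non-constant magnetic field]{The enhanced area-law for the three-dimensional Fermi gas in a non-constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-interacting fermions in $\R^3$ in a magnetic field $B(x/L)$ of variable strength and direction and in an electric potential $V(x/L)$. We determine how the ground-state entanglement entropy of a Lipschitz region $L\Lambda$ grows as $L\to\infty$. This amounts to fixing the region and letting the field grow like $L^2$. For every smooth field without zeros in $\overline\Lambda$ and for almost every Fermi energy, all R\'enyi entropies obey a logarithmically enhanced area-law. The coefficient of $L^2\ln(L)$ is a universal multiple of the unsigned magnetic flux through $\partial\Lambda$, where each boundary point is weighted with the number of Landau levels occupied there. So far such a law was known for constant fields only. The proof includes a bound on the local density of states in energy windows as short as $1/L$, which remains valid where a Landau level crosses the Fermi energy.
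\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entanglement entropy (EE) of a many-particle state measures how strongly the particles inside a region are correlated with those outside. Its growth with the size of the region has become a standard means of telling ground states apart; the reviews \cite{AFOV,ECP} describe the physical background. Here we are concerned with the ideal Fermi gas in $\R^3$ in a magnetic field that is \emph{not} constant. The constant field was treated by Pfeiffer and Spitzer \cite{PS}, who proved that the EE of a dilated region $L\Lambda$ is of the order $L^2\ln(L)$ and computed the coefficient. For Weyl fermions such a behavior had been predicted by Swingle \cite{Sw}. The proof in \cite{PS} writes the Fermi projection as a sum of tensor products of Landau projections and one-dimensional sine kernels. This structure is lost when the field lines bend or the field strength varies, and to our knowledge the asymptotics of the EE has remained open for fields that vary across the region. We settle this problem for all smooth fields without zeros and almost all Fermi energies.

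Without a magnetic field the EE is governed by a formula conjectured by Widom \cite{W82}, as Gioev and Klich \cite{GK} noticed. Its one-dimensional case is due to Landau and Widom \cite{LW}. Sobolev \cite{Sob13} proved it in all dimensions, and Leschke, Sobolev and Spitzer \cite{LSS14} extended it to the entropy functions. There are versions for compactly supported potentials \cite{MS} and for periodic potentials on the line \cite{PfS}. Semiclassical Schr\"odinger operators are treated in \cite{DL,MZ}; there the gas looks like a free one on the scale of the Fermi wavelength. In our regime the cyclotron radius is comparable to this wavelength, and only finitely many Landau levels are occupied. For Landau levels in two dimensions we refer to \cite{CE,LSS21}, and to \cite{P21,PS2,PS3} for decaying perturbations, vanishing fields and edges.

One speaks of an area-law if the EE of $L\Lambda\subset\R^d$ grows like $L^{d-1}$, and of a logarithmically enhanced area-law if it grows like $L^{d-1}\ln(L)$. Filled Landau levels in the plane obey the former and the free Fermi gas the latter. To ask the same question for a variable field, we dilate the field together with the region.

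The answer can be guessed from classical mechanics. A particle gyrates around a field line and travels along it. Each flux quantum and each occupied Landau level should therefore behave like a one-dimensional Fermi gas, which contributes a multiple of $\ln(L)$ wherever it crosses the boundary. Theorem~\ref{thm:entropy}, our main result, confirms this. It cannot be obtained by comparing the operator locally with a constant field. Indeed, the logarithm is collected equally from all length scales $1\ll\ell\ll L$. The scale $\ell$ probes energies within $1/\ell$ of the Fermi energy, while the Landau levels move by $\ell/L$ over this distance. Such a comparison thus stops at $\ell=\sqrt L$, with half of the logarithm still missing.

The proof consists of two parts. The first is an asymptotic formula for polynomials, Theorem~\ref{thm:poly}. As in \cite{PS} we reduce the problem to one dimension, but now separately at each point and each scale, and by commutators in place of a tensor product. The key fact is that the momentum along the field commutes with the Hamiltonian up to an error of order $1/L$. Combined with a differential inequality in the spirit of Mourre \cite{Mo}, this controls the resolvent on all scales up to $L$ (Section~\ref{sec:res}). The reduction determines the coefficient up to a universal number, which we take from \cite{PS}.

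In the second part, Section~\ref{sec:EE}, we pass from polynomials to the entropy by the approximation argument of \cite{LSS14}. It needs a Schatten--von Neumann quasi-norm estimate of the kind proved by Sobolev \cite{Sob14} for the free gas. We derive this in Section~\ref{sec:Schatten} from a bound on the local density of states. That bound is delicate where a Landau level crosses the Fermi energy, since the particles in this level come to rest there. In Section~\ref{sec:thr} we deal with these places by averaging over a monotone deformation, an idea which goes back to Wegner \cite{We}. Related Weyl asymptotics in strong fields are found in the work of Ivrii \cite{Iv}; we give a direct proof because we need balls of all radii between $1$ and $L$.

The region only has to be Lipschitz. We do not treat zeros of the field in $\overline\Lambda$ or the exceptional null set of Fermi energies, and our error term is merely $o(L^2\ln(L))$.

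Concerning notation, $B_r(U)$ is the closed $r$-neighborhood of a set or point $U$, $\cH^2$ is the surface measure, and $\langle u\rangle\coloneqq\sqrt{1+u^2}$. Inner products are linear in the second argument, and $\|\cdot\|_p$ is the Schatten--von Neumann (quasi-)norm. Constants $c,C$ may change from line to line. They never depend on $L$, on the scale $\ell$, or on the point under consideration.

\section{Setup}

Let $A\in\mathsf C^\infty(\R^3,\R^3)$ and $B\coloneqq\nabla\times A$, and let $V\in\mathsf C^\infty(\R^3)$ be non-negative. Nothing is assumed at infinity. For $L\ge1$ the one-particle Hamiltonian on $\mathsf L^2(\R^3)$ is
\begin{equation}
\oH\coloneqq\Pi^2+V(x/L)\,,\qquad \Pi\coloneqq-\ii\nabla-LA(x/L)\,.
\end{equation}
It is essentially self-adjoint on $\mathsf C_c^\infty(\R^3)$. Its magnetic field is $B(x/L)$, that is, $[\Pi_1,\Pi_2]=\ii B_3(x/L)$ and cyclically.

We fix a Fermi energy $\mu>0$ and a \emph{Lipschitz region} $\Lambda\subset\R^3$. By this we mean a bounded open set which near each boundary point lies on one side of a Lipschitz graph. The outward unit normal $n(\xi)$ exists for almost every $\xi\in\partial\Lambda$. The Fermi projection and its spatial truncation are
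\[
\oD\coloneqq\one(\oH\le\mu)\,,\qquad \oD(L\Lambda)\coloneqq\oX\oD\oX\,,\qquad \oX\coloneqq\one_{L\Lambda}\,.
\]
By the diamagnetic inequality $\oD(L\Lambda)$ is trace class. For $\gamma>0$ the $\gamma$-R\'enyi entanglement entropy is
\[
\mathrm S_\gamma(L\Lambda)\coloneqq\tr h_\gamma(\oD(L\Lambda))\,,\qquad h_\gamma(t)\coloneqq\frac{\ln\big(t^\gamma+(1-t)^\gamma\big)}{1-\gamma}\,,
\]
where $h_1(t)\coloneqq-t\ln(t)-(1-t)\ln(1-t)$.

Throughout we assume that $B$ has no zeros in $\overline\Lambda$, and we fix a compact neighborhood $K$ of $\overline\Lambda$ on which it has none. For $\xi\in K$ we define the local Landau levels, the number of occupied levels, and their distance from the Fermi energy:
\begin{gather*}
\varepsilon_j(\xi)\coloneqq(2j+1)|B(\xi)|+V(\xi)\,,\qquad j\in\N_0\,,\\
\nu(\xi)\coloneqq\#\{j:\varepsilon_j(\xi)<\mu\}\,,\qquad
\sd(\xi)\coloneqq\min\Big\{1,\min_j|\mu-\varepsilon_j(\xi)|\Big\}\,.
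\end{gather*}
The function $\sd$ is continuous.

\begin{defin}\label{def:adm}
The Fermi energy $\mu$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $\nabla\varepsilon_j(\xi)\ne0$ whenever $\xi\in\overline\Lambda$ and $\varepsilon_j(\xi)=\mu$, and
\item $\int_{\partial\Lambda}\sd^{-1/2}\,\dd\cH^2<\infty$.
\end{enumerate}
\end{defin}

\begin{remarks}
\begin{enumerate}[(i)]
\item Almost every $\mu$ is admissible. For (a) this is Sard's theorem. For (b) it follows from Fubini's theorem, because the integral of $\sd(\xi)^{-1/2}$ over a bounded interval of energies $\mu$ is bounded uniformly in $\xi$.
\item If no level takes the value $\mu$ on $\overline\Lambda$, then $\mu$ is admissible.
\end{enumerate}
\end{remarks}

Our coefficients are products of the weighted flux
\begin{equation}
\Phi\coloneqq\int_{\partial\Lambda}\nu(\xi)\,|B(\xi)\cdot n(\xi)|\,\dd\cH^2(\xi)
\end{equation}
and the functional
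\[
\mathsf I(f)\coloneqq\frac1{4\pi^2}\int_0^1\frac{f(t)-tf(1)}{t(1-t)}\,\dd t\,.
\]
The latter is defined for continuous $f$ with $f(0)=0$ that are H\"older continuous at $0$ and $1$. One has $\mathsf I(h_\gamma)=(1+\gamma)/(24\gamma)$, see \cite{LSS14}.

\begin{thm}\label{thm:poly}
Let $\mu$ be admissible and let $f$ be a polynomial with $f(0)=0$. Then, as $L\to\infty$,
\begin{equation}\label{eq:poly}
\tr f(\oD(L\Lambda))=f(1)\tr\oD(L\Lambda)+\frac{\mathsf I(f)}{\pi}\,\Phi\,L^2\ln(L)+o(L^2\ln(L))\,.
\end{equation}
\end{thm}

\begin{remarks}\label{rem:poly}
\begin{enumerate}[(i)]
\item A dilation maps $L\Lambda$ to $\Lambda$ and $\oH$ to $L^{-2}(-\ii\nabla-L^2A)^2+V$. So the theorem also describes a fixed region in the strong field $L^2B$.
\item For a constant field and $V=0$, formula \eqref{eq:poly} is \cite[Theorem 2.3]{PS}. We shall use one instance of that result: \eqref{eq:poly} holds for $B=(0,0,1)$, $V=0$, $\mu=2$ and the unit ball $\Lambda$.
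\item The number of flux quanta that enter or leave $L\Lambda$ is $\frac{L^2}{2\pi}\int_{\partial\Lambda}|B\cdot n|\,\dd\cH^2$. The curvature of the field lines and their global behavior do not affect the leading term. If the field is tangent to $\partial\Lambda$, this term vanishes.
\end{enumerate}
\end{remarks}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

We smooth the Fermi projection on the energy scale $1/\ell$ and follow the trace as $\ell$ grows. In a first step, Lemma~\ref{lem:red}, we show that the rate of change is given at each point by a one-dimensional problem along the field line. In a second step we integrate over the boundary and over $\ell$. We use estimates from Sections~\ref{sec:Schatten} and~\ref{sec:res}, whose proofs take from the present section only the following preliminaries.

Put $k\coloneqq\sqrt\mu$. The wave equation for $\oH$ has propagation speed one. Let $\varphi$ be even and integrable, with Fourier transform supported in $[-r,r]$. As in \cite{CGT}, $\varphi(\sqrt\oH)$ is then a superposition of the operators $\cos(t\sqrt\oH)$ with $|t|\le r$. Hence it has \emph{range} $r$: it maps functions supported in $U$ to functions supported in $B_r(U)$. Moreover, its action on them depends only on the coefficients of $\oH$ near $B_r(U)$.

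Fix an even Schwartz function $\rho\ge0$ of integral one whose Fourier transform is supported in $[-1,1]$. Let
\[
\theta(u)\coloneqq\int_u^\infty\rho\,,\qquad w(u)\coloneqq\frac{\sin^2(u/2)}{u^2}+\frac{\cos^2(u/2)}{(u-\pi)^2}\,,\qquad \tilde w(u)\coloneqq-\frac{u\rho(u)}{w(u)}\,.
\]
The Fourier transform of $w$ is also supported in $[-1,1]$, and $w(u)\asymp\langle u\rangle^{-2}$. For $\ell\ge1$ we define the even functions
\[
F_\ell(\kappa)\coloneqq\int_{\ell(\kappa-k)}^{\ell(\kappa+k)}\rho\,,\qquad G_\ell\coloneqq\ell\,\partial_\ell F_\ell\,,\qquad W_\ell(\kappa)\coloneqq w(\ell(\kappa-k))+w(-\ell(\kappa+k))\,.
\]
Evaluated at $\sqrt\oH$ they give operators $\oF_\ell,\oG_\ell,\oW_\ell$ of range $\ell$, and $0\le\oF_\ell\le1$. We put $\tilde\oW_\ell\coloneqq(G_\ell/W_\ell)(\sqrt\oH)$. For $\kappa\ge0$ and every $N\in\N$,
\begin{equation}\label{eq:FG}
W_\ell(\kappa)\asymp\langle\ell(\kappa-k)\rangle^{-2}\,,\qquad |1_{[0,k]}-F_\ell|+|G_\ell|\le C_NW_\ell^N\,,\qquad F_1\le C_NW_1^N\,.
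\end{equation}
In particular, for $E\ge0$,
\begin{equation}\label{eq:W}
W_\ell(\sqrt E)^2\le C\begin{cases}\langle\ell(E-\mu)\rangle^{-4}&\text{if }|E-\mu|\le1\,,\\ \ell^{-4}(1+E)^{-2}&\text{if }|E-\mu|\ge1\,.\end{cases}
\end{equation}
We measure the number of states in $U$ with energy within $1/\ell$ of $\mu$ by
\[
\cZ_\ell(U)\coloneqq\|\oW_\ell\one_U\|_2^2=\int_U\|\oW_\ell\delta_x\|^2\,\dd x\,.
\]
We also write $\mathcal N_r\coloneqq B_r(L\partial\Lambda)$.

Now fix an integer $m\ge2$ and let
\[
\Xi(\ell)\coloneqq\tr\big[(\oX\oF_\ell\oX)^m-\oX\oF_\ell^m\oX\big]\,,\qquad \oT_\ell\coloneqq(\oX\oF_\ell)^{m-1}\oX-\oF_\ell^{m-1}\oX\,.
\]
Because of the finite range, $\oT_\ell=\one_{\mathcal N_{2m\ell}}\oT_\ell\one_{\mathcal N_{2m\ell}}$. Since $\oG_\ell=\tilde\oW_\ell\oW_\ell$, cyclicity of the trace gives $\Xi(\ell)=\tr\oF_\ell\oT_\ell$ and
\begin{equation}\label{eq:Xi}
\ell\,\Xi'(\ell)=m\tr\oG_\ell\oT_\ell=m\int_{\R^3}\mathcal J_\ell(x)\,\dd x\,,\qquad \mathcal J_\ell(x)\coloneqq\langle\oW_\ell\delta_x,\oT_\ell\tilde\oW_\ell\delta_x\rangle\,.
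\end{equation}
By the range of $\oW_\ell$ and \eqref{eq:FG},
\begin{equation}\label{eq:Jbound}
|\mathcal J_\ell(x)|\le C\,1_{\mathcal N_{(2m+1)\ell}}(x)\,\|\oW_\ell\delta_x\|^2\,.
\end{equation}

We only use scales $\ell\le c_0L$ with a small constant $c_0$. Then $\Xi(\ell)$, and $\cZ_\ell(U)$ for $U$ within a fixed multiple of $\ell$ of $L\Lambda$, depend only on the restrictions of $A$ and $V$ to $K$. Whenever we study these two quantities, we therefore assume that $A$ and $V$ have compact support. The function $\mathcal J_\ell$ refers to the operator so modified.

The one-dimensional problem lives on $\mathsf L^2(\R,\dd u)$. For $\sigma\ne0$ and $\beta\in\R$ we put
\[
J(\sigma,\beta)\coloneqq\big\langle w,\big[(\chi\theta)^{m-1}\chi-\theta^{m-1}\chi\big]\tilde w\big\rangle\,,\qquad \chi\coloneqq\one(\sigma+\ii\beta\partial_u<0)\,.
\]
Clearly $J(\sigma,0)=0$, and $J(\sigma,\beta)=J(\sigma/|\beta|,\operatorname{sgn}\beta)$ for $\beta\ne0$. The functions $J(\cdot,\pm1)$ are bounded. By the same range argument as above, they have compact support.

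\begin{lemma}\label{lem:red}
Let $\partial\Lambda$ have a tangent plane at $\xi$, and suppose that $\sd(\xi)>0$. Put $b\coloneqq|B(\xi)|$, $e\coloneqq B(\xi)/b$ and $k_j\coloneqq\sqrt{\mu-\varepsilon_j(\xi)}$. Let $y_0\in\R^3$ with $\sigma\coloneqq y_0\cdot n(\xi)\ne0$. If $\ell\to\infty$ and $\ell/L\to0$, then
\[
\ell\,\mathcal J_\ell(L\xi+\ell y_0)\longrightarrow\frac b{4\pi^2}\sum_{j<\nu(\xi)}\sum_\pm\frac k{k_j}\,J\Big(\sigma,\pm\frac{k_j}k\,e\cdot n(\xi)\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $x\coloneqq L\xi+\ell y_0$. We apply Proposition~\ref{prop:res} at this point and use its notation: $y$ is the position relative to $x$, $\oP$ is the momentum along the field, $\phi=\mathrm e^{(\mu-\oH)/2}\delta_x$, and
\begin{equation}\label{eq:omega}
\omega\coloneqq\frac b{8\pi^2}\sum_{j<\nu(\xi)}\frac{\delta_{k_j}+\delta_{-k_j}}{k_j}\,.
\end{equation}
We rescale energy and position to $\Omega\coloneqq\ell(\oH-\mu)$ and $Y\coloneqq y/\ell$. Our aim is to identify their limits on $\mathfrak H\coloneqq\mathsf L^2(\R^2,\dd E\,\dd\omega(t))$.

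Let $\mathcal C$ be the span of the functions $r(E)q(t)$, where $q$ is a polynomial and $r$ is rational, has no real poles and vanishes at infinity. It is dense in $\mathfrak H$. We define a linear map on $\mathcal C$ by
\[
\cU(rq)\coloneqq\ell^{1/2}\,r(\Omega)\,q(\oP)\phi\,.
\]
This map is asymptotically isometric. Indeed, Proposition~\ref{prop:res}(i), together with Cauchy's formula for multiple poles, shows that $\cU(rq)$ is bounded and that $\ell^{1/2}[r(\Omega),q(\oP)]\phi\to0$. Since $\oP$ is symmetric, it follows that
\[
\langle\cU(r_1q_1),\cU(r_2q_2)\rangle=\ell\,\langle\phi,r(\Omega)q(\oP)\phi\rangle+o(1)\,,\qquad r\coloneqq\bar r_1r_2\,,\quad q\coloneqq\bar q_1q_2\,.
\]
We expand $r$ in partial fractions. By Proposition~\ref{prop:res}(iii), $\ell\langle\phi,(\Omega-\zeta)^{-1}q(\oP)\phi\rangle$ tends to a constant $\mathsf m_q^\pm$, locally uniformly in the half-plane $\pm\operatorname{Im}\zeta>0$. So only the first-order terms survive. The residues of $r$ add up to zero, and those in the upper half-plane add up to $(2\pi\ii)^{-1}\int r$. Hence the limit equals
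\[
\frac{\mathsf m_q^+-\mathsf m_q^-}{2\pi\ii}\int r\,\dd E=\int r\,\dd E\int q\,\dd\omega\,,
\]
which is the inner product in $\mathfrak H$.

We are now in the setting of Appendix~\ref{app:conv}, where the convergence $\leadsto$ is defined. The functions $a\in\mathcal C$ with $Ea\in\mathcal C$ form a core for multiplication by $E$, and $\Omega\,\cU a=\cU(Ea)$ for them. Next let $S\coloneqq2\ii t\,\partial_E$. This is a self-adjoint operator on $\mathfrak H$ with absolutely continuous spectrum. The functions $a=(E-\zeta)^{-1}q(t)$ span a core for $S$, because a distribution in $\mathsf H^{-1}(\R)$ with vanishing Cauchy transform is zero. For these functions Proposition~\ref{prop:res}(ii) says that
\[
Y_i\,\cU a-e_i\,\cU(Sa)\longrightarrow0\,,\qquad i=1,2,3\,.
\]
Thus Lemma~\ref{lem:conv} applies to $\Omega$ with limit $E$, and to $Y$ with limit $eS$.

It remains to apply this to the factors of $\mathcal J_\ell$. Write $u\coloneqq E/(2k)$. As functions of $E$, the values of $F_\ell$, $W_\ell$ and $G_\ell/W_\ell$ at $\sqrt{\mu+E/\ell}$ converge locally uniformly to $\theta(u)$, $w(u)$ and $\tilde w(u)$. In particular $\oF_\ell\leadsto\theta(u)$. By \eqref{eq:W}, the part of $\ell^{1/2}\oW_\ell\delta_x$ with $|\oH-\mu|>1$ tends to zero. The other part equals $\psi_L(\Omega)\,\cU((E-\ii)^{-1})$, where the functions $\psi_L$ are uniformly bounded and converge locally uniformly to $(E-\ii)w(u)$. The same reasoning applies to $\tilde\oW_\ell$. Therefore
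\[
\ell^{1/2}\oW_\ell\delta_x\leadsto w(u)\,,\qquad \ell^{1/2}\tilde\oW_\ell\delta_x\leadsto\tilde w(u)\,.
\]
Finally, $\oX=1_\Lambda\big(\xi+\tfrac\ell L(y_0+Y)\big)$. Off the plane $\{\sigma+Y\cdot n(\xi)=0\}$, this function of $Y$ converges locally uniformly to the indicator function of $\{\sigma+Y\cdot n(\xi)<0\}$. The line $\R e$ meets the plane in at most one point, so
\[
\oX\leadsto\one\big(\sigma+(e\cdot n(\xi))S<0\big)\,.
\]
Since $S=\ii(t/k)\partial_u$ and $\dd E=2k\,\dd u$, we conclude that $\ell\,\mathcal J_\ell(x)$ tends to $2k\int J\big(\sigma,\frac tk\,e\cdot n(\xi)\big)\,\dd\omega(t)$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Both sides are linear in $f$, and $f(t)=t$ is trivial. So let $f(t)=t^m$ with $m\ge2$, and put $\ell_*\coloneqq c_0L$. From \eqref{eq:FG}, Lemma~\ref{lem:Sch} with $N=2$, and Corollary~\ref{cor:layer} we get
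\[
\|(\oD-\oF_{\ell_*})\oX\|_1+\|(\oD-\oF^m_{\ell_*})\oX\|_1\le CL^2\,,\qquad |\Xi(1)|\le2\|\oF_1\one_{\mathcal N_{2m}}\|_1\le CL^2\,.
\]
Consequently
\begin{equation}\label{eq:tele}
\tr\oD(L\Lambda)^m-\tr\oD(L\Lambda)=\int_1^{\ell_*}\ell\,\Xi'(\ell)\,\frac{\dd\ell}\ell+O(L^2)\,.
\end{equation}
By \eqref{eq:Xi}, \eqref{eq:Jbound} and Corollary~\ref{cor:layer}, we have $|\ell\,\Xi'(\ell)|\le CL^2$ on the whole interval. We claim that
\begin{equation}\label{eq:scale}
L^{-2}\,\ell\,\Xi'(\ell)\longrightarrow c_m\Phi\qquad\text{if }\ell\to\infty\text{ and }\ell/L\to0\,,
\end{equation}
with the universal number
\[
c_m\coloneqq\frac m{4\pi^2}\int_\R\big(J(\sigma,1)+J(\sigma,-1)\big)\,\dd\sigma\,.
\]

To prove this, take a finite continuous partition of unity near $\partial\Lambda$ such that on each patch the boundary is a Lipschitz graph in some outward direction $v$. On such a patch we substitute $x=L\xi+\ell sv$ with $\xi\in\partial\Lambda$ and $s\in\R$. Then
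\[
\dd x=L^2\ell\,(v\cdot n(\xi))\,\dd\cH^2(\xi)\,\dd s\,,
\]
and by \eqref{eq:Jbound} only a fixed bounded interval of values of $s$ contributes.

Let $d_1>0$. If $\sd(\xi)\ge d_1$ and $\ell/L$ is small, then $\ell\,\mathcal J_\ell$ is bounded by \eqref{eq:Jbound} and Proposition~\ref{prop:res}(i). It converges for almost all such $(\xi,s)$ by Lemma~\ref{lem:red}, where $\sigma=s\,v\cdot n(\xi)$. So we may pass to the limit under the integral. By the scaling property of $J$, the integration over $\sigma$ produces the factor $(k_j/k)|e\cdot n(\xi)|$, which cancels the velocity $k_j/k$. Each occupied level thus gives the same contribution. Summing over the patches, we obtain
\[
c_m\int_{\partial\Lambda\cap\{\sd\ge d_1\}}\nu\,|B\cdot n|\,\dd\cH^2\,.
\]
By Corollary~\ref{cor:layer}(i), the points with $\sd(\xi)<d_1$ contribute at most $C\int_{\partial\Lambda\cap\{\sd<2d_1\}}\sd^{-1/2}\,\dd\cH^2$ once $\ell/L$ is small. This tends to zero with $d_1$ by Definition~\ref{def:adm}(b), which also shows that $\sd>0$ almost everywhere on $\partial\Lambda$. This proves \eqref{eq:scale}.

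We substitute $\ell=\ell_*^\alpha$ with $0<\alpha<1$ in \eqref{eq:tele} and use dominated convergence once more. The result is
\[
\tr\oD(L\Lambda)^m-\tr\oD(L\Lambda)=c_m\Phi\,L^2\ln(L)+o(L^2\ln(L))\,.
\]
The number $c_m$ does not depend on $A$, $V$, $\mu$ or $\Lambda$. In the example of Remark~\ref{rem:poly}(ii) the Fermi energy is admissible and $\Phi>0$. Comparison with that example shows that $c_m=\mathsf I(f)/\pi$.
\end{proof}

\section{Entanglement entropy}\label{sec:EE}

We can now state and prove our main result.

\begin{thm}\label{thm:entropy}
Let $\Lambda\subset\R^3$ be a Lipschitz region, let $A$ and $V\ge0$ be smooth, and suppose that $B=\nabla\times A$ has no zeros in $\overline\Lambda$. Let $\mu>0$ be admissible, as is the case for almost every $\mu$. Let $h\colon[0,1]\to\R$ be continuous, H\"older continuous at $0$ and $1$, and such that $h(0)=h(1)=0$. Then, as $L\to\infty$,
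\[
\tr h(\oD(L\Lambda))=\frac{\mathsf I(h)}\pi\,\Phi\,L^2\ln(L)+o(L^2\ln(L))\,.
\]
In particular, for every $\gamma>0$,
\[
\mathrm S_\gamma(L\Lambda)=L^2\ln(L)\,\frac{1+\gamma}{24\pi\gamma}\int_{\partial\Lambda}\nu(\xi)\,|B(\xi)\cdot n(\xi)|\,\dd\cH^2(\xi)+o(L^2\ln(L))\,.
\]
\end{thm}

\begin{proof}
We follow \cite{LSS14}. Choose an integer $N\ge2$ such that $1/N$ is smaller than the H\"older exponent. Then $h(t)(t(1-t))^{-1/N}$ is continuous and vanishes at both endpoints. By the Weierstrass theorem it is a uniform limit of polynomial multiples of $(t(1-t))^{1-1/N}$. So for each $\epsilon>0$ there is a polynomial $f$ with
\[
|h(t)-f(t)|\le\epsilon\,(t(1-t))^{1/N}\,,\qquad t\in[0,1]\,.
\]
In particular $f(0)=f(1)=0$ and $|\mathsf I(h)-\mathsf I(f)|\le C\epsilon$. As $\oD$ is a projection, $\oD(L\Lambda)-\oD(L\Lambda)^2=|(1-\oX)\oD\oX|^2$. Theorem~\ref{thm:Sch} therefore gives
\[
\big|\tr(h-f)(\oD(L\Lambda))\big|\le\epsilon\,\|(1-\oX)\oD\oX\|_{2/N}^{2/N}\le C\epsilon\,L^2\ln(L)\,.
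\]
We apply Theorem~\ref{thm:poly} to $f$, let $L\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\begin{remark}
Approximating an indicator function from above and from below, we obtain the entanglement spectrum. For $0<t_1<t_2<1$, the number of eigenvalues of $\oD(L\Lambda)$ in $[t_1,t_2]$ is
\[
\frac{\Phi}{4\pi^3}\,\ln\Big(\frac{t_2(1-t_1)}{t_1(1-t_2)}\Big)\,L^2\ln(L)+o(L^2\ln(L))\,.
\]
\end{remark}

\section{Schatten--von Neumann quasi-norm estimates}\label{sec:Schatten}

The finite range of $\oW_\ell$ reduces all quasi-norms to Hilbert--Schmidt norms.

\begin{lemma}\label{lem:Sch}
Let $N\in\N$, and let $\varphi$ be a Borel function with $|\varphi|\le C_0W_\ell^N$ on $[0,\infty)$. Then for every bounded Borel set $U$,
\[
\|\varphi(\sqrt\oH)\one_U\|_{2/N}^{2/N}\le C_0^{2/N}\,\cZ_\ell(B_{N\ell}(U))\,.
\]
\end{lemma}

\begin{proof}
The operator $\varphi(\sqrt\oH)$ is the product of $\oW_\ell^N$ and an operator of norm at most $C_0$. With $U^*\coloneqq B_{N\ell}(U)$ we have $\oW_\ell^N\one_U=(\oW_\ell\one_{U^*})^N\one_U$. H\"older's inequality for quasi-norms gives $\|\oW_\ell^N\one_U\|_{2/N}\le\|\oW_\ell\one_{U^*}\|_2^N$.
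\end{proof}

For the rest of this section, $\mu$ is admissible. The following bound on the local density of states is proved in Section~\ref{sec:thr}.

\begin{prop}\label{prop:dos}
For every $R\ge1$ there are $c_0>0$ and $C$ such that for all $\xi\in\overline\Lambda$ and $1\le\ell\le c_0L$,
\[
\cZ_\ell(B_{R\ell}(L\xi))\le C\,\ell^2\,\big(\sd(\xi)+\ell/L\big)^{-1/2}\,.
\]
\end{prop}

\begin{cl}\label{cor:layer}
Let $R\ge1$ and let $c_0>0$ be sufficiently small.
\begin{enumerate}[(i)]
\item For $1\le\ell\le c_0L$ and every $\Sigma\subset\partial\Lambda$,
\[
\cZ_\ell(B_{R\ell}(L\Sigma))\le CL^2\int_{\partial\Lambda\cap B_{\ell/L}(\Sigma)}\sd^{-1/2}\,\dd\cH^2\,.
\]
In particular, $\cZ_\ell(\mathcal N_{R\ell})\le CL^2$.
\item For $c_0L/2\le\ell\le c_0L$ we have $\cZ_\ell(B_{R\ell}(L\Lambda))\le CL^2$.
\end{enumerate}
\end{cl}

\begin{proof}
Since $\partial\Lambda$ is Lipschitz, every point of $B_{R\ell}(L\Sigma)$ lies in $B_{(R+1)\ell}(L\xi)$ for a set of points $\xi\in\partial\Lambda\cap B_{\ell/L}(\Sigma)$ of measure at least $c(\ell/L)^2$. Integrating the bound of Proposition~\ref{prop:dos} over $\xi$ gives (i). For (ii) we cover the set by a bounded number of balls $B_{(R+1)\ell}(L\xi)$ with $\xi\in\overline\Lambda$.
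\end{proof}

\begin{thm}\label{thm:Sch}
Let $p=2/N$ with an integer $N\ge2$. Then for all sufficiently large $L$,
\[
\|(1-\oX)\oD\oX\|_p^p\le CL^2\ln(L)\,.
\]
\end{thm}

\begin{proof}
Let $\ell_*$ be the power of two in $(c_0L/2,c_0L]$. We decompose
\[
\oD=\oF_1+\sum_{\ell=1,2,4,\dots,\ell_*/2}(\oF_{2\ell}-\oF_\ell)+(\oD-\oF_{\ell_*})\,.
\]
The operator $\oF_{2\ell}-\oF_\ell$ has range $2\ell$, and $|F_{2\ell}-F_\ell|\le CW_\ell^N$ by \eqref{eq:FG}. Lemma~\ref{lem:Sch} and Corollary~\ref{cor:layer}(i) yield
\[
\|(1-\oX)(\oF_{2\ell}-\oF_\ell)\oX\|_p^p\le\|(\oF_{2\ell}-\oF_\ell)\one_{\mathcal N_{2\ell}}\|_p^p\le C\,\cZ_\ell(\mathcal N_{(N+2)\ell})\le CL^2\,.
\]
The same bound holds for $\oF_1$. By Lemma~\ref{lem:Sch} and Corollary~\ref{cor:layer}(ii), also $\|(\oD-\oF_{\ell_*})\oX\|_p^p\le CL^2$. There are $O(\ln(L))$ terms, and $\|\cdot\|_p^p$ is subadditive for $p\le1$.
\end{proof}

\section{Resolvent estimates when no Landau level is near the Fermi energy}\label{sec:res}

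In this section $A$ and $V$ have compact support. We fix $d_0>0$ and consider points $x\in LK$ with $\sd(x/L)\ge d_0$. Let $y$ be the position relative to $x$, and put
\[
b\coloneqq|B(x/L)|\,,\qquad e\coloneqq B(x/L)/b\,,\qquad \oP\coloneqq b^{-1}B\big((x+y)/L\big)\cdot\Pi\,,\qquad \phi\coloneqq\mathrm e^{(\mu-\oH)/2}\delta_x\,.
\]
The operator $\oP$ is symmetric because $\nabla\cdot B=0$. For $1\le\ell\le L$ and $\zeta\in\C\setminus\R$ we write
\[
z\coloneqq\mu+\zeta/\ell\,,\qquad \oR\coloneqq(\oH-z)^{-1}\,,\qquad \eta\coloneqq\ell^{-1/2}+\ell/L\,.
\]

\begin{prop}\label{prop:res}
Let $q$ be a polynomial. The following statements hold uniformly in $x$, $\ell$, $L$, and locally uniformly in $\zeta$.
\begin{enumerate}[(i)]
\item $\|\oR q(\oP)\phi\|\le C\ell^{1/2}$, \ $\|[\oR,q(\oP)]\phi\|\le C\eta\,\ell^{1/2}$, \ and \ $\|\oW_\ell\delta_x\|^2\le C/\ell$.
\item $\|y_i\oR q(\oP)\phi+2\ii e_i\oR^2\oP q(\oP)\phi\|\le C\eta\,\ell^{3/2}$ for $i=1,2,3$.
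\item If $x/L\to\xi$, $\ell\to\infty$ and $\ell/L\to0$, then $\langle\phi,\oR q(\oP)\phi\rangle$ converges to a constant $\mathsf m_q^\pm$ for $\pm\operatorname{Im}\zeta>0$. With $\omega$ defined at $\xi$ by \eqref{eq:omega}, we have $\mathsf m_q^+-\mathsf m_q^-=2\pi\ii\int q\,\dd\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
We rotate the coordinates so that $e=(0,0,1)$. The numbers $\varepsilon_j$ and $\nu$ are evaluated at $x/L$.

\emph{Step 1: Commutators and a priori bounds.} For $s\in\Z$ let $\|v\|_{(s)}\coloneqq\|(1+\oH)^{s/2}v\|$. For $s\ge0$ this norm is equivalent, uniformly in $L$, to the sum of the norms $\|\Pi_{i_1}\cdots\Pi_{i_j}v\|$ with $j\le s$. This follows by commuting and induction on $s$, as all derivatives of $B$ and $V$ are bounded. By duality, each $\Pi_i$ loses one order on the whole scale $s\in\Z$.

We call an operator \emph{tame} if it is a polynomial of bounded degree in $\Pi$ whose coefficients are functions of $y$, with every derivative bounded uniformly in $x$ and $L$. We write $\mathcal A\equiv\mathcal A'$ if
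\[
\mathcal A-\mathcal A'=L^{-1}\Big(\mathcal O_0+\sum_i\mathcal O_iy_i\Big)\qquad\text{with tame }\mathcal O_0,\dots,\mathcal O_3\,.
\]
This relation is preserved under multiplication by tame operators from either side. By Taylor's formula, $[\Pi_1,\Pi_2]\equiv\ii b$, $[\Pi_3,\Pi_i]\equiv0$ and $\oP\equiv\Pi_3$. With $a\coloneqq\Pi_1+\ii\Pi_2$ it follows that
\begin{gather}
[a,a^*]\equiv2b\,,\qquad \oH\equiv a^*a+\Pi_3^2+\varepsilon_0\,,\qquad [\oH,a]\equiv-2ba\,,\label{eq:alg}\\
[\oH,y_1+\Pi_2/b]\equiv0\,,\qquad [\oH,y_2-\Pi_1/b]\equiv0\,.\label{eq:gc}
\end{gather}
For $\oP$ more is true, namely
\begin{equation}\label{eq:HP}
L\,[\oH,\oP]\ \text{ is tame.}
\end{equation}
Indeed, all terms of this commutator in which $B$ or $V$ is differentiated carry a factor $1/L$. The remaining term is a multiple of $B\cdot(\Pi\times B)$ with both factors $B$ taken at the same point, and so it vanishes.

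The diamagnetic inequality gives $\|\delta_x\|_{(-2)}\le C$. Since $y_i\delta_x=0$ and $[\oH,y_i]=-2\ii\Pi_i$, Duhamel's formula gives
\[
y_i\phi=-2\ii\,\mathrm e^{\mu/2}\int_0^{1/2}\mathrm e^{-t\oH}\,\Pi_i\,\mathrm e^{-(1/2-t)\oH}\delta_x\,\dd t\,.
\]
For each $t$ one of the two exponentials is uniformly smoothing. Hence $\|\phi\|_{(s)}+\|y_i\phi\|_{(s)}\le C_s$ for all $s$.

Let $u\coloneqq\oR\phi$ and $M\coloneqq\|u\|+\ell^{1/2}$, so that $\eta M\ge1$. We have
\[
\oH u=zu+\phi\,,\qquad y_iu=\oR(y_i\phi-2\ii\Pi_iu)\,,
\]
where the second identity is justified by approximating $y_i$ with bounded functions. As $\|\oR\|\le C\ell$, we obtain for all $s$ that
\begin{equation}\label{eq:apriori}
\|u\|_{(s)}\le C_sM\,,\qquad \|y_iu\|_{(s)}\le C_s\ell M\,,\qquad \|(\oH-\mu)u\|_{(s)}\le C_s\eta M\,.
\end{equation}
We write $v\approx v'$ if $\|v-v'\|_{(s)}\le C_s\eta M$ for all $s$. Tame operators preserve this relation. By \eqref{eq:apriori}, $\oH u\approx\mu u$, and $\mathcal A\equiv\mathcal A'$ implies $\mathcal Au\approx\mathcal A'u$. Moreover, \eqref{eq:HP} gives
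\begin{equation}\label{eq:RP}
\oR q(\oP)\phi=q(\oP)u-\oR[\oH,q(\oP)]u\approx q(\oP)u\,.
\end{equation}

\emph{Step 2: Landau quantization.} We show that
\begin{equation}\label{eq:Q}
Q(\oP)u\approx0\,,\qquad Q(t)\coloneqq\prod_{j<\nu}(\mu-\varepsilon_j-t^2)\,.
\end{equation}
Let $v\coloneqq a^\nu u$. By \eqref{eq:alg} we have $\oH v\approx(\mu-2\nu b)v$, and therefore
\[
\big(a^*a+\Pi_3^2+\varepsilon_\nu-\mu\big)v\approx0\,.
\]
The operator on the left is at least $\varepsilon_\nu-\mu\ge d_0$. Thus $\|v\|\le C\eta M$, and the equation for $\oH v$ improves this to $v\approx0$. Again by \eqref{eq:alg},
\[
(a^*)^\nu a^\nu\equiv\prod_{j<\nu}(a^*a-2jb)\equiv\prod_{j<\nu}(\oH-\varepsilon_j-\oP^2)\,.
\]
Applying this to $u$ and using \eqref{eq:HP} and $\oH u\approx\mu u$, we arrive at \eqref{eq:Q}.

\emph{Step 3: A differential inequality.} Let $\tilde u\coloneqq\oR^*\phi$, which has the same norm as $u$. For a polynomial $q_1$ put $\mathcal A\coloneqq y_3q_1(\oP)$. By \eqref{eq:HP} we have $\ii[\oH,\mathcal A]\equiv2\oP q_1(\oP)$. On the other hand,
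\[
|\langle\tilde u,[\oH,\mathcal A]u\rangle|=|\langle\mathcal A^*\phi,u\rangle-\langle\tilde u,\mathcal A\phi\rangle|\le CM\le C\eta M^2\,.
\]
Hence $|\langle\tilde u,\oP q_1(\oP)u\rangle|\le C\eta M^2$. Since $Q(0)\ge d_0^\nu$, we can write $q(t)=tq_1(t)+cQ(t)$ with uniformly bounded coefficients. Together with \eqref{eq:Q} and \eqref{eq:RP} this shows that the analytic function $\mathsf m_q(z)\coloneqq\langle\phi,\oR q(\oP)\phi\rangle$ satisfies
\begin{equation}\label{eq:diff}
|\mathsf m_q'(z)|=|\langle\tilde u,\oR q(\oP)\phi\rangle|\le C\eta M^2\,.
\end{equation}
Take $q=1$ and $\zeta=\ii$. Then $\|u\|^2=\ell\operatorname{Im}\mathsf m_1(z)$, so that
\[
|\ell\,\partial_\ell\,\mathsf m_1(\mu+\ii/\ell)|\le C\eta\,\big(1+|\mathsf m_1(\mu+\ii/\ell)|\big)\,.
\]
Because $\int_1^L\eta\,\dd\ell/\ell\le3$, Gr\"onwall's lemma shows that $\mathsf m_1(\mu+\ii/\ell)$ is bounded for $1\le\ell\le L$. Thus $M\le C\ell^{1/2}$ for $\zeta=\ii$, and by the spectral theorem locally uniformly in $\zeta$.

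The first two bounds in (i) now follow from \eqref{eq:RP}. For the third, \eqref{eq:W} and the value $\zeta=\ii$ give
\[
\|\oW_\ell\delta_x\|^2\le C\ell^{-2}\|u\|^2+C\ell^{-4}\|\delta_x\|_{(-2)}^2\le C/\ell\,.
\]

\emph{Step 4: Proof of (ii).} Let $v\coloneqq\oR q(\oP)\phi$. By \eqref{eq:RP} and the identity
\[
y_iv=\oR\big(y_iq(\oP)\phi-2\ii\Pi_iv\big)\,,
\]
the first two bounds in \eqref{eq:apriori} also hold for $v$. For $i=3$ we insert $\Pi_3v\approx\oP q(\oP)u\approx\oR\oP q(\oP)\phi$ into this identity. The error is at most $C\ell(1+\eta M)\le C\eta\,\ell^{3/2}$, as required. For $i=1$, formula \eqref{eq:gc} shows that
\[
\|(\oH-z)(y_1+\Pi_2/b)v\|\le C(1+\eta M)\,.
\]
Hence $\|y_1v\|\le C\ell(1+\eta M)+CM\le C\eta\,\ell^{3/2}$. The case $i=2$ is the same.

\emph{Step 5: Proof of (iii).} By Step 3, \eqref{eq:diff} reads $|\mathsf m_q'(z)|\le C\eta\ell$. We integrate this from $z$ to $\mu\pm\ii/\ell$, and then vertically to $\mu\pm\ii/\ell_1$, where $1\le\ell_1\le\ell$. This gives
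\begin{equation}\label{eq:const}
|\mathsf m_q(z)-\mathsf m_q(\mu\pm\ii/\ell_1)|\le C\big(\ell_1^{-1/2}+\ell/L\big)\,,\qquad \pm\operatorname{Im}\zeta>0\,.
\end{equation}

For fixed $\ell_1$ we may compare with the constant field. In the radial gauge centered at $x$, the coefficients of $\oH$ converge locally uniformly, with all derivatives, to those of the operator $\oH^0$ with constant field $B(\xi)$ and constant potential $V(\xi)$. So $\oH\to\oH^0$ in the strong resolvent sense. For a test function $\psi$, the functions $\mathrm e^{-\oH/2}\psi$ converge in $\mathsf L^2$, and by Step 1 they are bounded in $\mathsf H^2_{\rm loc}$. Hence they converge at the point $y=0$, which means that $\phi$ converges weakly to its counterpart for $\oH^0$. The bounds on $\phi$ and $y_i\phi$ make this convergence strong, and $q(\oP)\phi$ converges weakly.

The Landau projections have density $|B(\xi)|/(2\pi)$. For fixed non-real $z'$ we thus obtain
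\[
\mathsf m_q(z')\longrightarrow\frac{|B(\xi)|}{4\pi^2}\sum_{j\ge0}\int_\R\frac{q(t)\,\mathrm e^{\mu-\varepsilon_j(\xi)-t^2}}{\varepsilon_j(\xi)+t^2-z'}\,\dd t\,.
\]
Since $\sd(\xi)>0$, the right-hand side has boundary values $\mathsf m_q^\pm$ at $z'=\mu\pm\ii0$, and their difference is $2\pi\ii\int q\,\dd\omega$. In \eqref{eq:const} we now let first $L\to\infty$ and then $\ell_1\to\infty$.
\end{proof}

\section{The density of states where a Landau level crosses the Fermi energy}\label{sec:thr}

\begin{proof}[Proof of Proposition \ref{prop:dos}]
We choose a small number $d_0>0$ below, and after that $c_0$. If $\sd(\xi)\ge d_0$, then $\sd(x/L)\ge d_0/2$ on the ball $B_{R\ell}(L\xi)$. In this case the claim follows by integrating the last bound in Proposition~\ref{prop:res}(i).

So let $\sd(\xi)<d_0$, and pick $j$ with $|\varepsilon_j(\xi)-\mu|<d_0$. By Definition~\ref{def:adm}(a) and compactness, $|\nabla\varepsilon_j(\xi)|$ is bounded below by a positive constant for all sufficiently small $d_0$. Hence there is a uniformly bounded vector $v$ with $v\cdot\nabla\varepsilon_j(\xi)=2$. We put
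\[
b\coloneqq|B(\xi)|\,,\qquad \alpha\coloneqq b^{-1}\,v\cdot\nabla|B|(\xi)\,,\qquad s_0\coloneqq\ell/L\,.
\]
We shall transplant $\oH$ to a torus in a one-parameter family of ways, such that the eigenvalues near $\mu$ increase with the parameter.

\emph{Step 1: The family.} Rotate the coordinates so that $B(\xi)=(0,0,b)$, and let $\Psi$ and $\mathsf g$ be as in Lemma~\ref{lem:coord}. Let $\Pi^0$ be the kinetic momentum for the constant field $(0,0,b)$. After the substitution $x=L\Psi(y/L)$ and a gauge transformation, $\oH$ takes near $L\xi$ the form
\[
\Pi^0\cdot\mathsf g(y/L)\,\Pi^0+V(\Psi(y/L))\,.
\]
By \eqref{eq:Bg}, the upper left $2\times2$ block of $v\cdot\nabla\mathsf g(0)$ has trace $2\alpha$. Let $\mathsf M$ be the lower triangular matrix with
\[
\mathsf M+\mathsf M^T=v\cdot\nabla\mathsf g(0)-\alpha I\,.
\]
Then $\mathsf M_{11}+\mathsf M_{22}=0$. So the affine substitution $y=\mathrm e^{s\mathsf M}y'+sLv$ preserves $\dd y_1\wedge\dd y_2$, and with it the constant field. It replaces the two coefficients by $\mathsf g_s(y'/L)$ and $V_s(y'/L)$, where
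\[
\mathsf g_s(\upsilon)\coloneqq\mathrm e^{-s\mathsf M}\,\mathsf g(\mathrm e^{s\mathsf M}\upsilon+sv)\,\mathrm e^{-s\mathsf M^T}\,,\qquad V_s(\upsilon)\coloneqq V\big(\Psi(\mathrm e^{s\mathsf M}\upsilon+sv)\big)\,.
\]
Up to errors $O(|s|+|\upsilon|)$,
\begin{equation}\label{eq:coef}
\mathsf g_s=I\,,\qquad V_s=V(\xi)\,,\qquad \partial_s\mathsf g_s=\alpha I\,,\qquad \partial_sV_s=v\cdot\nabla V(\xi)\,.
\end{equation}

Choose $r\in[R'\ell,2R'\ell]$ with $br^2\in2\pi\N$. Here $R'$ is a constant so large that this is possible and that, for $|s|\le s_0$, the ball $B_{(R+2)\ell}(L\xi)$ corresponds to a subset of $\{|y'|<r/4\}$. Let $\chi$ be a smooth cutoff with values in $[0,1]$ that equals one on $\{|y'|\le r/4\}$ and is supported in $\{|y'|<r/2\}$. Let $\oH_s$ be the operator on the torus $\R^3/r\Z^3$, with magnetic periodic boundary conditions, which has the coefficients
\[
\chi\,\mathsf g_s(y'/L)+(1-\chi)\,\mathsf g_s(0)\qquad\text{and}\qquad\chi\,V_s(y'/L)+(1-\chi)\,V_s(0)\,.
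\]
These satisfy \eqref{eq:coef} with errors $O(s_0)$. By the finite propagation speed,
\begin{equation}\label{eq:torus}
\cZ_\ell(B_{R\ell}(L\xi))\le\tr W_\ell(\sqrt{\oH_s})^2\qquad\text{for every }|s|\le s_0\,.
\end{equation}

\emph{Step 2: Monotonicity.} The ordered eigenvalues of $\oH_s$ are Lipschitz functions of $s$. Let $\lambda(s)$ be one of them. For almost every $s$ with $|\lambda(s)-\mu|\le d_0$, the Hellmann--Feynman formula and \eqref{eq:coef} give
\[
\lambda'(s)=\alpha\big(\lambda(s)-V(\xi)\big)+v\cdot\nabla V(\xi)+O(s_0)\,.
\]
Here $\lambda(s)-V(\xi)$ differs from $(2j+1)b$ by at most $2d_0$. Therefore
\[
\lambda'(s)\ge v\cdot\nabla\varepsilon_j(\xi)-2|\alpha|d_0-Cs_0\ge1\,,
\]
if we choose $d_0$, and then $c_0\le d_0$, small enough. Let $\mathsf N_s(E)$ be the number of eigenvalues of $\oH_s$ not exceeding $E$. We conclude that $\mathsf N_s(\mu)$ is non-increasing in $s$, and that
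\begin{equation}\label{eq:mono}
\mathsf N_s(\mu+\tau)\le\mathsf N_{s-\tau}(\mu)\,,\qquad \mathsf N_s(\mu-\tau)\ge\mathsf N_{s+\tau}(\mu)\qquad\text{for }|s|\le s_0/2\,,\ 0\le\tau\le s_0/2\,.
\end{equation}

\emph{Step 3: Counting.} On the torus, $(\Pi^0)^2+V(\xi)$ has the eigenvalues $\varepsilon_i(\xi)+(2\pi l/r)^2$ with $i\in\N_0$ and $l\in\Z$, each of multiplicity $br^2/(2\pi)$. For bounded $E$ its counting function is thus
\[
r^3\,\mathfrak n(E)+O(r^2)\,,\qquad \mathfrak n(E)\coloneqq\frac b{2\pi^2}\sum_i\big(E-\varepsilon_i(\xi)\big)_+^{1/2}\,.
\]
For bounded $t>0$ we have $\mathfrak n(\mu+t)-\mathfrak n(\mu-t)\le Ct\,(\sd(\xi)+t)^{-1/2}$. By \eqref{eq:coef} and the min--max principle, the bounded eigenvalues of $\oH_s$ differ from the explicit ones by $O(s_0)$, and $\mathsf N_s(E)\le Cr^3(1+E)^{3/2}$ for all $E\ge0$. Put $\vartheta\coloneqq(\sd(\xi)+s_0)^{-1/2}$, which is bounded below. For $|s|,|s'|\le s_0$ and $0\le\tau\le1$ we get
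\begin{equation}\label{eq:coarse}
\mathsf N_s(\mu+\tau)-\mathsf N_{s'}(\mu-\tau)\le C\ell^3\vartheta\,(\tau+s_0)+C\ell^2\,.
\end{equation}

We claim that for all $\tau$ with $1/\ell\le\tau\le1$,
\begin{equation}\label{eq:Wegner}
\frac1{s_0}\int_{-s_0/2}^{s_0/2}\big(\mathsf N_s(\mu+\tau)-\mathsf N_s(\mu-\tau)\big)\,\dd s\le C\ell^3\vartheta\,\tau\,.
\end{equation}
If $\tau\ge s_0/2$, this is contained in \eqref{eq:coarse}. If $\tau<s_0/2$, then by \eqref{eq:mono} the left-hand side is at most
\[
\frac1{s_0}\int_{-s_0/2}^{s_0/2}\big(\mathsf N_{s-\tau}(\mu)-\mathsf N_{s+\tau}(\mu)\big)\,\dd s\le\frac{2\tau}{s_0}\big(\mathsf N_{-s_0}(\mu)-\mathsf N_{s_0}(\mu)\big)\,.
\]
In this case $1/\ell\le s_0$, so \eqref{eq:coarse} bounds the last bracket by $C\ell^3\vartheta s_0$. This proves \eqref{eq:Wegner}.

Finally we average \eqref{eq:torus} over $|s|\le s_0/2$ and use \eqref{eq:W}. The eigenvalues $\lambda$ with $|\lambda-\mu|\ge1$ contribute at most $C\ell^{-4}r^3$. We sort the others by means of the windows $\tau=\min\{2^i/\ell,1\}$, $i\in\N_0$. By \eqref{eq:Wegner} they contribute at most
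\[
C\sum_{i\ge0}2^{-4i}\,\ell^3\vartheta\,2^i/\ell\le C\ell^2\vartheta\,.\qedhere
\]
\end{proof}

\appendix

\section{A geometric result}

We need local Clebsch coordinates that preserve the volume. Their existence is classical; we include the construction to show that it is uniform.

\begin{lemma}\label{lem:coord}
Let $\xi\in\overline\Lambda$ and $B(\xi)=(0,0,b)$ with $b>0$. Let $\mathsf B\coloneqq\iota_B\mathrm{vol}$ be the flux two-form. There is a volume-preserving diffeomorphism $\Psi$ from a ball around $0$ onto a neighborhood of $\xi$ such that
\[
\Psi(0)=\xi\,,\qquad D\Psi(0)=I\,,\qquad \Psi^*\mathsf B=b\,\dd y_1\wedge\dd y_2\,.
\]
The radius of the ball and the bounds on the derivatives of $\Psi$ can be chosen independently of $\xi$. The inverse metric $\mathsf g\coloneqq(D\Psi^TD\Psi)^{-1}$ satisfies
\begin{equation}\label{eq:Bg}
|B|^2\circ\Psi=b^2\,(\mathsf g_{11}\mathsf g_{22}-\mathsf g_{12}^2)\,.
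\end{equation}
\end{lemma}

\begin{proof}
We may take $\xi=0$. Define $\psi(y_1,y_2)$ near the origin by $\int_0^{\psi}B_3(t,y_2,0)\,\dd t=by_1$. Let $\Psi(y)$ be the image of $(\psi(y_1,y_2),y_2,0)$ under the flow of $B/b$ at time $y_3$. Then $D\Psi(0)=I$. The uniformity follows since $b$ is bounded below and the derivatives of $B$ are bounded on $K$.

By the choice of $\psi$, the restriction of $\Psi^*\mathsf B$ to the plane $y_3=0$ is $b\,\dd y_1\wedge\dd y_2$. Since $\iota_B\mathsf B=0$ and $\dd\mathsf B=0$, the form $\Psi^*\mathsf B$ contains no $\dd y_3$ and does not depend on $y_3$. Hence it equals $b\,\dd y_1\wedge\dd y_2$ everywhere. Furthermore,
\[
\iota_{\partial_3}\Psi^*\mathrm{vol}=b^{-1}\Psi^*\mathsf B=\dd y_1\wedge\dd y_2\,,
\]
so $\Psi$ preserves the volume. Formula \eqref{eq:Bg} expresses the squared length of $\mathsf B$ in the new coordinates.
\end{proof}

\section{A technical lemma on strong convergence}\label{app:conv}

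The following is a version of Trotter's theorem \cite{Tr} for varying Hilbert spaces. Let $\mathcal C$ be a vector space of functions that represent a dense subspace of a Hilbert space $\mathfrak H$. Let $\cU=\cU_L\colon\mathcal C\to\mathsf L^2(\R^3)$ be linear maps with $\langle\cU a,\cU a'\rangle\to\langle a,a'\rangle$ as $L\to\infty$.

For $v_L\in\mathsf L^2(\R^3)$ and $a\in\mathfrak H$ we write $v_L\leadsto a$ if for every $\epsilon>0$ there is an $a'\in\mathcal C$ with $\|a-a'\|<\epsilon$ and $\limsup_L\|v_L-\cU a'\|<\epsilon$. Inner products of such sequences converge to the inner products of their limits.

For uniformly bounded operators we write $T_L\leadsto T$ if $v_L\leadsto a$ implies $T_Lv_L\leadsto Ta$. This property is preserved under sums, under products, and under norm approximation that is uniform in $L$. By the uniform bound, it suffices to check it for a dense set of vectors $a$ and one sequence $v_L\leadsto a$ for each of them.

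\begin{lemma}\label{lem:conv}
Let $Y_L$ and $Y$ be $d$-tuples of strongly commuting self-adjoint operators on $\mathsf L^2(\R^3)$ and $\mathfrak H$, respectively. Suppose that each $Y_i$ has a core in $\mathcal C$ on which $Y_{L,i}\,\cU a\leadsto Y_ia$. Let $O\subset\R^d$ be open with $1_O(Y)=1$. Let $\psi_L,\psi$ be uniformly bounded Borel functions on $\R^d$ such that $\psi$ is continuous on $O$ and $\psi_L\to\psi$ locally uniformly on $O$. Then $\psi_L(Y_L)\leadsto\psi(Y)$.
\end{lemma}

\begin{proof}
For $a$ in the core, the vectors $(Y_{L,i}\pm\ii)\cU a$ converge to $(Y_i\pm\ii)a$, and these limits are dense. The resolvent $(Y_{L,i}\pm\ii)^{-1}$ maps them to $\cU a\leadsto a$. So the resolvents converge. By the Stone--Weierstrass theorem, $\chi(Y_L)\leadsto\chi(Y)$ for every continuous function $\chi$ of compact support.

If $\chi$ is supported in $O$, then $\psi_L\chi\to\psi\chi$ uniformly. Hence, for $a\in\mathcal C$,
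\[
\chi(Y_L)\,\cU a\leadsto\chi(Y)a\qquad\text{and}\qquad\psi_L(Y_L)\chi(Y_L)\,\cU a\leadsto\psi(Y)\chi(Y)a\,.
\]
The vectors $\chi(Y)a$ are dense because $1_O(Y)=1$, and the claim follows.
\end{proof}

\end{document}
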